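\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{fact}{Fact}

\newcommand{\players}{\mathcal{A}}
\newcommand{\goods}{\mathcal{Q}}
\newcommand{\bigitems}{\mathcal{B}}
\newcommand{\smallitems}{\mathcal{S}}
\newcommand{\Val}{\mathsf{Val}}
\newcommand{\ST}{\mathrm{ST}}
\newcommand{\E}{\mathbb{E}}

\title{A Short Proof that Maximum Budgeted Allocation\\ Can Be Approximated Beyond $3/4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kalaitzis proved that the Maximum Budgeted Allocation problem has a $(3/4+c)$-approximation algorithm relative to the Configuration-LP, for some constant $c>0$. We give a short, self-contained proof. Its main step perturbs a fractional solution once, using one random sign per player, before applying Shmoys--Tardos rounding. The guarantee holds for each player separately, so the prices and budgets of different players never have to be compared. The resulting approximation algorithm is deterministic.
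\end{abstract}

\section{Introduction}

Imagine a publisher with advertising slots for sale. Each advertiser names a price for each slot, together with a cap on the total bill. The publisher wants to distribute the slots so as to earn as much as possible, knowing that whatever an advertiser receives beyond the cap is given away for free. This is the Maximum Budgeted Allocation (MBA) problem. Its natural relaxation, the Assignment-LP, has integrality gap exactly $3/4$. Our subject is the reason why the stronger Configuration-LP does better.

\paragraph{Previous work}
After a sequence of weaker guarantees \cite{GKP,AM,ABKMN}, the ratio $3/4$ was reached by Srinivasan \cite{Sri} and by Chakrabarty and Goel \cite{CG}, who also proposed the Configuration-LP for this problem. Kalaitzis, M\k{a}dry, Newman, Pol\'a\v{c}ek and Svensson \cite{KMNPS} surpassed $3/4$ when all budgets are equal and each item has a single non-zero price. Their algorithm distributes the expensive items by a negatively correlated random matching, and then places the cheap ones.

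Kalaitzis \cite{Kal} settled the general case, and his guarantee remains the best one we know of (see \cite{VisHard} for a recent account). His proof is a seven-step case analysis governed by a hierarchy of small constants. It has one algorithm for items whose price varies among players, and a two-phase algorithm for items that are big for some players and small for others. It repairs the solution with fake items along the way, and ends by invoking the rounding theorem of \cite{KMNPS}. Viswanathan \cite{VisNash} recently adapted this strategy to Nash social welfare.

\paragraph{Our contributions}
We give a new proof of the main theorem of \cite{Kal}.

\begin{theorem}\label{thm:main}
For some constant $c>0$, a polynomial time algorithm finds, in every MBA instance, an allocation worth at least $3/4+c$ times the optimum of the Configuration-LP. In particular, both its approximation ratio and the integrality gap of this LP are at least $3/4+c$.
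\end{theorem}

We deduce it from a stronger statement, in which $\Val_i[y]$ denotes the contribution of player $i$ to the LP value.

\begin{theorem}\label{thm:each}
Given the non-zero entries of a feasible solution $y$ to the Configuration-LP, one can compute in deterministic polynomial time an explicit distribution over allocations under which every player $i$ pays at least $(3/4+10^{-24})\Val_i[y]$ in expectation.
\end{theorem}

The constant is tiny, and we have not tried to optimize it. The simplification has two sources. A single perturbation (Lemma~\ref{lem:perturb}) replaces both item-shifting algorithms of \cite{Kal} and the rounding theorem of \cite{KMNPS}. A single inequality (Lemma~\ref{lem:waste}) replaces the analysis of worst-case arrangements in \cite{Kal} and the structural lemmas taken there from \cite{KMNPS}.

We use no lemma of these two papers, but we owe them several ideas. The projection of Section~\ref{sec:prelim}, the use of Shmoys--Tardos rounding, and the observation that the hard players hold half a unit of big items come from \cite{KMNPS}. Their analysis by capping prices is a relative of Lemma~\ref{lem:waste}. The notion of a canonical solution, the guarantees $\alpha(1-\alpha/4)$ and $b+s-bs$, and the idea of shifting items according to a random two-colouring of the players come from \cite{Kal}. The conclusion of Lemma~\ref{lem:perturb} is a fractional form of the \emph{strong negative correlation} introduced by Bansal, Srinivasan and Svensson \cite{BSS}; see \cite{Har} for recent work. We need it only between a big and a small item, and we prove it directly.

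\section{Preliminaries}\label{sec:prelim}

An instance consists of players $\players$, items $\goods$, budgets $B_i>0$ and prices $p_{ij}\geq 0$. Player $i$ pays $w_i(C)=\min\{B_i,\sum_{j\in C}p_{ij}\}$ for a set, or \emph{configuration}, $C\subseteq\goods$. We may assume $p_{ij}\le B_i$, since capping the prices does not change $w_i$. An allocation gives disjoint sets to the players, and it is worth the total payment. The Configuration-LP is
\[
\begin{array}{rll}
\max & \sum_{i}\Val_i[y], & \text{where } \Val_i[y]=\sum_C w_i(C)\,y_{iC},\\[3pt]
\text{s.t.} & \sum_{C} y_{iC}\le 1 & \forall i\in\players,\\[3pt]
& \sum_{i}\sum_{C\ni j} y_{iC}\le 1 & \forall j\in\goods,\\[3pt]
& y\ge 0.
\end{array}
\]
We rely on two standard facts.

\begin{fact}[\cite{CG}]\label{fact:lp}
For every fixed $\delta>0$, a feasible solution to the Configuration-LP of value at least $1-\delta$ times the optimum can be found in polynomial time.
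\end{fact}

\begin{fact}[see \cite{GLS}]\label{fact:match}
If non-negative weights on the edges of a bipartite graph sum to at most $1$ at every vertex, then they can be written in polynomial time as a convex combination of matchings.
\end{fact}

Dividing the budget and prices of player $i$ by $B_i$ affects neither the feasibility of $y$ nor the claim of Theorem~\ref{thm:each}. Hence, \emph{until that theorem is proved, all budgets are $1$ and all prices lie in $[0,1]$.}

Fix $\eta=10^{-6}$. The \emph{big} and the \emph{small} items of player $i$ are
\[
\bigitems_i=\{j:p_{ij}>1-\eta\},\qquad \smallitems_i=\{j:p_{ij}\le 3/4\};
\]
an item may be neither. A \emph{fractional assignment} is a matrix $x\ge0$ with $\sum_i x_{ij}\le1$ for all $j$. It is allowed to exceed the budgets. We write
\[
\alpha_i=\sum_j p_{ij}x_{ij},\qquad
b_i=\sum_{j\in\bigitems_i}x_{ij},\qquad
s_i=\sum_{j\in\smallitems_i}p_{ij}x_{ij},\qquad
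F_i(t)=\sum_{j:\,p_{ij}>t}x_{ij}.
\]
These quantities inherit any accent placed on $x$, and we omit $i$ when the player is fixed.

The \emph{projection} of $y$ is defined as follows. For each $y_{iC}>0$, go through the items of $C$ in non-increasing order of $p_{ij}$, and take the largest fraction $z_{iCj}\in[0,1]$ of each that keeps the total price at most $1$. The fractions taken have total price $w_i(C)$. Therefore $x_{ij}=\sum_{C\ni j}y_{iC}z_{iCj}$ is a fractional assignment with $\alpha_i=\Val_i[y]\le1$. We call player $i$ \emph{canonical} if the projection satisfies
\begin{equation}\label{eq:canonical}
\alpha_i\ge1-\eta,\qquad F_i(1-\eta)\ge\tfrac12-\eta,\qquad F_i(3/4)\le\tfrac12+\eta .
\end{equation}
Roughly, such a player spends half of the budget on big items and half on small ones.

\section{Overview and Organization}

Section~\ref{sec:st} analyzes the Shmoys--Tardos (ST) rounding algorithm. Applied to the projection, it recovers $3/4$ of the LP value of every player. Section~\ref{sec:noncanonical} shows that it recovers more unless the player is canonical.

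For a canonical player, ST rounding yields essentially $b+s-bs$ or more, which is $3/4$ at $b=s=1/2$. Suppose we perturb the fractional assignment at random without changing its mean. The linear part $b+s$ is unaffected in expectation, whatever the prices are, so we gain as soon as $b$ and $s$ are negatively correlated. Section~\ref{sec:canonical} arranges this for all canonical players at once. Each tosses a coin, and asks either for more of the big items and less of the small ones, or for the reverse. The Configuration-LP ensures that there is room for such trades: a canonical player holds at most about half of any item.

Section~\ref{sec:wrap} mixes the perturbed and the unperturbed rounding.

\section{ST Rounding and Price Levels}\label{sec:st}

\subsection{The ST Rounding Algorithm}

The algorithm of \cite{ST} rounds a fractional assignment $x$ as follows. For each player $i$, lay out the items as consecutive intervals of lengths $x_{ij}$, starting at $0$, in non-increasing order of $p_{ij}$. The unit intervals $[0,1],[1,2],\dots$ that they meet are the \emph{buckets} of $i$. Join each item to each bucket by an edge whose weight is the length of their overlap. Decompose these weights by Fact~\ref{fact:match}, sample a matching from the decomposition, and give each matched item to the owner of its bucket.

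Let $\ST_i[x]$ be the expected payment of $i$. Our bounds hold for every way of breaking ties and every decomposition.

\subsection{Analysis}

Fix a player $i$. For $t\in[0,1]$, let $N(t)$ be the number of items of price greater than $t$ that $i$ receives, and let $\varphi(t)=F(t)-\lfloor F(t)\rfloor$. The items of price greater than $t$ occupy exactly $[0,F(t)]$. So each of the first $\lfloor F(t)\rfloor$ buckets always receives such an item, the next bucket does so with probability $\varphi(t)$, and the later ones never do. That is,
\begin{equation}\label{eq:count}
N(t)-F(t)=
\begin{cases}
1-\varphi(t)&\text{with probability }\varphi(t),\\
-\varphi(t)&\text{otherwise.}
\end{cases}
\end{equation}
This lets us bound the loss of the rounding one price level at a time. Write $u^+=\max\{u,0\}$ and
\[
h(\varphi,a)=\varphi\,(a-\varphi)^+ +(1-\varphi)(a-\varphi-1)^+ .
\]
This equals $\varphi(a-\varphi)^+$ if $a-\varphi\le1$, and $a-1$ otherwise. In both cases
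\begin{equation}\label{eq:h}
h(\varphi,a)\le a^2/4 .
\end{equation}

\begin{lemma}\label{lem:waste}
For every step function $a$ on $[0,1]$ with $\int_0^1a(t)\,dt=\alpha$,
\[
\ST_i[x]\ge\alpha-\int_0^1h(\varphi(t),a(t))\,dt .
\]
\end{lemma}
\begin{proof}
The items given to $i$ have total price $L=\int_0^1N(t)\,dt$, and $\E[L]=\int_0^1F(t)\,dt=\alpha$. The player pays $L-(L-1)^+$, and
\[
(L-1)^+=\left(\int_0^1\big(N(t)-F(t)+a(t)-1\big)\,dt\right)^+
\le\int_0^1\big(N(t)-F(t)+a(t)-1\big)^+dt .
\]
By \eqref{eq:count}, the last integrand has expectation $h(\varphi(t),a(t))$.
\end{proof}

We apply the lemma with two choices of $a$.

\begin{corollary}\label{cor:general}
If $\alpha\le1$, then $\ST_i[x]\ge\alpha(1-\alpha/4)$ and
$\ST_i[x]\ge\alpha\big(\frac34+\int_0^1(\varphi(t)-\frac12)^2\,dt\big)$.
\end{corollary}
\begin{proof}
Take $a(t)=\alpha$. The first bound follows from \eqref{eq:h}. The second follows from
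\[
h(\varphi,\alpha)=\varphi(\alpha-\varphi)^+\le\alpha\varphi(1-\varphi)=\alpha\big(\tfrac14-(\varphi-\tfrac12)^2\big).\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:bilinear}
If $x$ assigns only big and small items to $i$, and $b,s\in[3/7,4/7]$, then
\[
\ST_i[x]\ge b+s-bs-\eta .
\]
\end{corollary}
\begin{proof}
Since $b<1$, the player receives at most one big item, by \eqref{eq:count}. Raising the player's big prices to $1$ therefore adds at most $\eta$ to the payment, and it keeps the order of the items valid. So it suffices to prove $\ST_i[x]\ge b+s-bs$ when these prices equal $1$.

In that case $\alpha=b+s$, and $\varphi(t)=b$ on $[3/4,1)$. Take $a(t)=2b$ for $t<3/4$ and $a(t)=4s-2b$ for $t\ge3/4$; this integrates to $b+s$. On $[0,3/4)$ we have $h\le b^2$ by \eqref{eq:h}. On $[3/4,1)$ we have $a-\varphi=4s-3b\in[0,1]$, so $h=b(4s-3b)$. Hence the integral of $h$ is at most $\frac34b^2+\frac14b(4s-3b)=bs$.
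\end{proof}

\section{Dealing with non-canonical players}\label{sec:noncanonical}

\begin{lemma}\label{lem:noncanonical}
Let $x$ be the projection of $y$. Then $\ST_i[x]\ge\frac34\alpha_i$ for every player $i$, and $\ST_i[x]\ge(\frac34+\eta^3)\alpha_i$ if $i$ is not canonical.
\end{lemma}
\begin{proof}
The first bound of Corollary~\ref{cor:general} gives the first claim, and also the second one when $\alpha<1-\eta$. Suppose that one of the other two conditions in \eqref{eq:canonical} fails.
\begin{itemize}
\item If $F(1-\eta)<\frac12-\eta$, then $F(t)<\frac12-\eta$ on $[1-\eta,1]$, since $F$ is non-increasing.
\item If $F(3/4)>\frac12+\eta$, then $\frac12+\eta<F(t)\le\alpha/t<\frac32-\eta$ on $[\frac34-\eta,\frac34]$.
\end{itemize}
Either way, $|\varphi(t)-\frac12|>\eta$ on an interval of length $\eta$, and the second bound of Corollary~\ref{cor:general} completes the proof.
\end{proof}

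\section{Dealing with canonical players}\label{sec:canonical}

We now serve the canonical players and ignore all others. The goal of this section is the following lemma.

\begin{lemma}\label{lem:canonical}
From $y$ one can compute in polynomial time a list of at most $2|\players|$ fractional assignments such that a uniformly random member $x'$ of the list satisfies $\E\big[\ST_i[x']\big]\ge\frac34+\eta$ for every canonical player $i$.
\end{lemma}

We first trim the projection so that nobody holds more than half of an item. This is the only step that needs the Configuration-LP rather than the Assignment-LP.

\begin{lemma}\label{lem:trim}
One can compute in polynomial time a fractional assignment $\hat x$ with all entries at most $1/2$ in which non-canonical players get nothing, and every canonical player $i$ gets only big and small items, with $\hat b_i,\hat s_i\in[\frac12-5\eta,\frac12]$.
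\end{lemma}
\begin{proof}
Let $x$ be the projection. Set the rows of non-canonical players to zero, and fix a canonical player $i$. Call a configuration \emph{heavy} if it contains a big item, and \emph{light} otherwise. Big items contribute at least $(1-\eta)(\frac12-\eta)\ge\frac12-2\eta$ to $\alpha$. All of this comes from heavy configurations, and a configuration $C$ contributes at most $y_{iC}$. So the heavy configurations have total weight at least $\frac12-2\eta$, and
\begin{equation}\label{eq:light}
\sum_{C\text{ light}}y_{iC}\le\tfrac12+2\eta .
\end{equation}
Set $\tilde x_{ij}=x_{ij}$ for big $j$, set $\tilde x_{ij}=\sum_{\text{light }C\ni j}y_{iC}z_{iCj}$ for small $j$, and set $\tilde x_{ij}=0$ otherwise. By \eqref{eq:canonical}, $\tilde b\in[\frac12-\eta,\frac12+\eta]$. By \eqref{eq:light}, $\tilde s$ and the entries of the small items are all at most $\frac12+2\eta$.

To bound $\tilde s$ from below, note that $s\ge\alpha-F(3/4)\ge\frac12-2\eta$. In a heavy configuration the projection first takes a whole big item, which leaves less than $\eta$ of the budget for small items. Hence $\tilde s\ge s-\eta\ge\frac12-3\eta$.

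Finally, let $\hat x=(1-4\eta)\tilde x$. The claims follow because $(1-4\eta)(\frac12+2\eta)\le\frac12$ and $(1-4\eta)(\frac12-3\eta)\ge\frac12-5\eta$.
\end{proof}

Next we describe the perturbation, for an arbitrary fractional assignment $x$. Let $\epsilon=1/50$, and give the players uniform, pairwise independent signs $\sigma_i\in\{-1,1\}$. Define
\begin{equation}\label{eq:perturb}
d_{ij}=\begin{cases}3\epsilon&j\in\bigitems_i,\\-2\epsilon&j\notin\bigitems_i,\end{cases}
\qquad
m_j=\sum_{k\in\players}\sigma_kd_{kj}x_{kj},
\qquad
x'_{ij}=x_{ij}\,(1+\sigma_id_{ij}-m_j).
\end{equation}
Thus player $i$ requests a relative change of $\sigma_id_{ij}$ in item $j$, and the net request $m_j$ is charged to the holders of $j$ in proportion to their shares.

\begin{lemma}\label{lem:perturb}
Let $x$ be a fractional assignment with $x_{ij}\le1/2$ and $b_i\le1/2$ for all $i,j$. Then $x'$ is always a fractional assignment, $|x'_{ij}-x_{ij}|\le0.12\,x_{ij}$, and $\E[x']=x$. Moreover, for every player $i$ and all $j\in\bigitems_i$ and $\ell\in\smallitems_i$,
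\[
\E[x'_{ij}x'_{i\ell}]\le(1-10^{-4})\,x_{ij}x_{i\ell}.
\]
\end{lemma}
\begin{proof}
We have $|m_j|\le3\epsilon$, so the relative change $D_{ij}=\sigma_id_{ij}-m_j$ satisfies $|D_{ij}|\le6\epsilon=0.12$. It also has mean zero. Writing $x_j=\sum_ix_{ij}$, we get
\[
\sum_ix'_{ij}=x_j+m_j-x_jm_j=1-(1-x_j)(1-m_j)\le1 .
\]

It remains to show that $\E[D_{ij}D_{i\ell}]\le-10^{-4}$. Let $u=1-x_{ij}$ and $v=1-x_{i\ell}$, so that $u,v\ge1/2$. We have $D_{ij}=\sigma_id_{ij}u-\sum_{k\ne i}\sigma_kd_{kj}x_{kj}$, and similarly for $\ell$. Pairwise independence gives
\begin{equation}\label{eq:cov}
\E[D_{ij}D_{i\ell}]=-6\epsilon^2uv+\sum_{k\ne i}d_{kj}d_{k\ell}\,x_{kj}x_{k\ell}.
\end{equation}
Put $q_k=x_{kj}+x_{k\ell}$, so that $x_{kj}x_{k\ell}\le q_k^2/4$. The term of player $k$ in \eqref{eq:cov} is at most $\frac98\epsilon^2q_k$:
\begin{itemize}
\item if both items are big for $k$, then $d_{kj}d_{k\ell}=9\epsilon^2$ and $q_k\le b_k\le1/2$;
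\item if neither is big for $k$, then $d_{kj}d_{k\ell}=4\epsilon^2$ and $q_k\le1$;
\item if exactly one is big for $k$, then $d_{kj}d_{k\ell}<0$.
\end{itemize}
Furthermore, $\sum_{k\ne i}q_k\le u+v\le4uv$, because $1/u+1/v\le4$. Therefore
\[
\E[D_{ij}D_{i\ell}]\le\big(-6+\tfrac92\big)\epsilon^2uv\le-\tfrac38\epsilon^2<-10^{-4}.\qedhere
\]
\end{proof}

The unequal magnitudes $3\epsilon$ and $2\epsilon$ matter. If they were equal, a player $k$ who holds half of $j$ and half of $\ell$, and finds both small, would cancel the first term of \eqref{eq:cov} exactly. This asymmetry is all we need to handle items that are big for one player and small for another.

\begin{proof}[Proof of Lemma~\ref{lem:canonical}]
Apply \eqref{eq:perturb} to the assignment $\hat x$ of Lemma~\ref{lem:trim}, and call the result $x'$. For the signs we use the standard construction \cite{LW}. Label the players by distinct non-zero vectors $e_i\in\mathbb F_2^r$, with $r$ as small as possible, and let $\sigma_i=(-1)^{\langle\omega,e_i\rangle}$ for a uniform $\omega\in\mathbb F_2^r$. There are $2^r\le2|\players|$ outcomes.

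Fix a canonical player $i$. By Lemma~\ref{lem:perturb}, $b'$ and $s'$ always lie in $[0.88(\frac12-5\eta),\,0.56]\subseteq[3/7,4/7]$, and their means are $\hat b$ and $\hat s$. The same lemma gives
\[
\E[b's']=\sum_{j\in\bigitems_i}\sum_{\ell\in\smallitems_i}p_{i\ell}\,\E[x'_{ij}x'_{i\ell}]
\le(1-10^{-4})\,\hat b\hat s\le\tfrac14-25\eta .
\]
Since $x'$ has the same support as $\hat x$, Corollary~\ref{cor:bilinear} applies to every outcome. Hence
\[
\E\big[\ST_i[x']\big]\ge\hat b+\hat s-\E[b's']-\eta
\ge(1-10\eta)-\big(\tfrac14-25\eta\big)-\eta>\tfrac34+\eta .\qedhere
\]
\end{proof}

\section{Putting everything together}\label{sec:wrap}

Given $y$, the rounding algorithm is the following.
\begin{enumerate}
\item With probability $1-\eta^3$, apply ST rounding to the projection of $y$.
\item Otherwise, apply ST rounding to the random assignment $x'$ of Lemma~\ref{lem:canonical}.
\end{enumerate}

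\begin{proof}[Proof of Theorem~\ref{thm:each}]
Recall that $\alpha_i=\Val_i[y]\le1$ in the projection. By Lemmas~\ref{lem:noncanonical} and~\ref{lem:canonical}, a canonical player pays in expectation at least
\[
(1-\eta^3)\tfrac34\alpha_i+\eta^3\big(\tfrac34+\eta\big)\ge\big(\tfrac34+\eta^4\big)\alpha_i .
\]
By Lemma~\ref{lem:noncanonical}, any other player pays in expectation at least
\[
(1-\eta^3)\big(\tfrac34+\eta^3\big)\alpha_i=\big(\tfrac34+\tfrac14\eta^3-\eta^6\big)\alpha_i\ge\big(\tfrac34+\eta^4\big)\alpha_i .
\]
Here $\eta^4=10^{-24}$. The algorithm rounds one of at most $2|\players|+1$ fractional assignments, and Fact~\ref{fact:match} decomposes each of them in polynomial time. So the whole distribution can be listed in polynomial time.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\delta=10^{-24}$. Compute $y$ by Fact~\ref{fact:lp}, using the original prices and budgets, and return the best allocation in the distribution of Theorem~\ref{thm:each}. Summing the guarantee over the players shows that this allocation is worth at least $(\frac34+\delta)(1-\delta)\ge\frac34+10^{-25}$ times the optimum of the Configuration-LP. That optimum is at least the value of the best allocation.
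\end{proof}

\end{document}
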